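# Sum-of-squares certificates are complete for global stability and time averages of Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two converse theorems for the Navier–Stokes equations in two and three dimensions. First, a hierarchy of semidefinite programs converges to the largest long-time average of any polynomial observable over all Leray–Hopf solutions. Second, the sum-of-squares (SOS) stability test of Fuentes, Goluskin and Chernyshenko succeeds at a finite level exactly when the flow is linearly stable and attracts every Leray–Hopf solution. No regularity or uniqueness of solutions is assumed.

## 1. The problems and previous work

**Time averages.** The auxiliary functional method [2] bounds mean quantities, such as drag or heat transport, by an inequality on phase space. Can it always reach the optimal bound?

Tobasco, Goluskin and Doering [3] proved that it can for ODEs on compact invariant sets. Rosa and Temam [4] proved it for the 2D Navier–Stokes equations, using C¹ cylindrical functionals. In 3D they obtained optimality only over a larger class of "weak stationary statistical solutions". They describe their bound for Leray–Hopf solutions as possibly non-optimal.

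**Global stability.** The classical energy method fails as soon as perturbation energy can grow transiently. Goulart and Chernyshenko [5] proposed SOS Lyapunov functionals that depend on finitely many modes and on the energy of the remainder. Can these certify every stable flow?

The existence result in [5] covers, under technical conditions, some range of Reynolds numbers beyond the energy threshold. Fuentes, Goluskin and Chernyshenko [6] gave a practical SOS program and passed that threshold for 2D Couette flow. Recent work [7, 8] extends and improves the computations for particular 2D flows. These papers leave open whether the method reaches the true threshold.

There is no such theorem for general quadratic systems. A globally exponentially stable planar quadratic ODE can have no global polynomial Lyapunov function [9].

**What is new.** We answer both questions affirmatively, in 2D and 3D, with finite SOS certificates. For stability we use the program of [6] unchanged.

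**Method.** Peet and Papachristodoulou [1] construct SOS Lyapunov functions for ODEs from a finite-horizon integral along the flow. They replace the flow by Picard iterates, which are polynomial in the initial state, and absorb the error in a strict margin.

In 3D no flow map is available, and Picard iteration need not converge. We instead apply the Picard map once, to an arbitrary trial path, and penalize its squared fixed-point residual. The resulting score is still polynomial in the initial state. A strict margin then forces a finite horizon and finitely many modes to suffice.

Other borrowed ideas are credited where they are used.

## 2. Setting and results

### 2.1 The equations

Let $H$ be a real Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_i)$. Write $a_i=\langle u,e_i\rangle$. Let $P_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$, and let $P_n^\perp=I-P_n$.

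Let $\lambda_1\ge\lambda_2\ge\dots\to-\infty$, and fix $c_0>0$ with $\mu_i:=c_0-\lambda_i\ge1$. Put
$$\|u\|^2=\sum\mu_ia_i^2,\qquad \mathcal V=\{u:\|u\|<\infty\},$$
$$E(u)=\tfrac12|u|^2,\qquad \Gamma(u)=\sum\lambda_ia_i^2=c_0|u|^2-\|u\|^2 .$$
The letters $c,C$ denote positive constants that may change. We assume:

- **(A1)** $S:\mathcal V\to H$ is bounded and linear, and $\langle Su,v\rangle=-\langle u,Sv\rangle$ on $\mathcal V$.
- **(A2)** The $N_i$ are symmetric operators on $H$ of norm at most $C_i$, and $\sum a_i\langle u,N_iu\rangle=0$ on each $H_n$.
- **(A3)** For some $n_0$ and $w\in H_{n_0}$, we have $\Gamma(u)+\sum w_i\langle u,N_iu\rangle\le-c|u|^2$ on $\mathcal V$.

Set $\ell_i=\lambda_ie_i-Se_i$ and $F_i(u)=\langle u,\ell_i\rangle+\langle u,N_iu\rangle$.

A **solution** is a weakly continuous $u:[0,\infty)\to H$, belonging to $L^2(0,T;\mathcal V)$ for all $T$, such that
$$a_i(t)=a_i(0)+\int_0^tF_i(u),\qquad E(u(t))\le E(u(s))+\int_s^t\Gamma(u).\tag{1}$$
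The inequality is required for all $t\ge s$ and all $s$ in a full-measure set $\mathcal T\ni0$.

The linearization is $L=A+S$, where $Ae_i=\lambda_ie_i$. Since $S$ has $A$-bound zero, $L$ generates an analytic semigroup, which is compact for $t>0$. **Linear stability** means that the spectrum of $L$ lies in the open left half-plane. Equivalently, $e^{tL}$ decays exponentially.

**Navier–Stokes flows.** Take a smooth bounded domain, a periodic channel or pipe, or a torus with mean-zero fields, in dimension 2 or 3. Let $U$ be a smooth steady flow, with no-slip walls that are at rest or move tangentially. Perturbations satisfy
$$\partial_tu+u\cdot\nabla u+U\cdot\nabla u+u\cdot\nabla U+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0 .$$

Let $H$ and $\mathcal V$ be the usual solenoidal $L^2$ and $H^1$ spaces, and let $b(u,v,z)=\int(u\cdot\nabla v)\cdot z$. Take $e_i$ to be the eigenfunctions of the form $\Gamma(u)=-\nu|\nabla u|^2-b(u,U,u)$. They are smooth up to the boundary.

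The skew part $S$ of the linearization has order one, which gives (A1). Define $N_i$ by $\langle u,N_iu\rangle=b(u,e_i,u)$. Then (A2) holds, with $C_i$ the largest spectral radius of the strain tensor of $e_i$ over the domain.

For (A3), Hopf's construction [10] gives a solenoidal $\bar U$ with the boundary values of $U$ and $|b(u,\bar U,u)|\le\frac\nu2|\nabla u|^2$. If no wall moves, take $\bar U=0$. Then
$$\Gamma(u)+b(u,U-\bar U,u)\le-\tfrac\nu2|\nabla u|^2 .$$
Since $|b(u,z,u)|\le C|\nabla z||\nabla u|^2$, we may take $w=P_{n_0}(U-\bar U)$ with $n_0$ large.

Solutions of (1) are the Leray–Hopf solutions, in the standard sense that includes the energy inequality from almost every time.

### 2.2 The certificates

A **modal polynomial** is a polynomial $W(a_1,\dots,a_n,E)$ for some $n$. We regard it as a function of $u$, and write $W_i$ and $W_E$ for its partial derivatives. Put
$$Y(u)=(a_1,\dots,a_n,E(u)),\qquad G(u)=(F_1(u),\dots,F_n(u),\Gamma(u)),$$
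$$\mathcal LW(u)=\nabla W(Y(u))\cdot G(u).$$
Let $K_\rho=\{u\in\mathcal V:|u|\le\rho\}$. Its image $Y(K_\rho)=\{|a|^2\le2E\le\rho^2\}$ is compact and convex.

Fix $m$ with $\kappa:=\lambda_{m+1}<0$. For $x=(a,q)\in\mathbb R^m\times\mathbb R$, set
$$u_a=\sum_{i\le m}a_ie_i,\qquad E=\tfrac12|x|^2,\qquad g_i(a)=|P_m^\perp(\ell_i+2N_iu_a)|^2 .$$
The variable $q$ stands for $|P_m^\perp u|$. Let $\Sigma$ denote the sums of squares of real polynomials. Note that $g_i\in\Sigma$.

Let $W$ be a modal polynomial in at most $m$ modes, and let $r_i,s_i$ ($i\le m$) be polynomials in $(a,q^2)$. The triple $(W,r,s)$ is **admissible** if, with extra variables $z_1,z_2$,
$$s_i\pm W_i\in\Sigma,\qquad g_iq^2r_iz_1^2+2g_iq^2W_iz_1z_2+r_iz_2^2\in\Sigma.\tag{2}$$
It has **order $d$** if $W$ and $r_i$ have degree at most $2d$ in $x$, and $s_i$ has degree at most $2d-2$. Define
$$\mathcal D=\sum_iW_iF_i(u_a)+W_E\big(\Gamma(u_a)+\kappa q^2\big)+\sum_i(r_i+C_iq^2s_i).$$

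**The stability program** $\mathrm{Stab}(m,d,\varepsilon)$ asks for an admissible triple of order $d$ such that
$$W_E\in\Sigma,\qquad W-\varepsilon E\in\Sigma,\qquad-\mathcal D-\varepsilon E\in\Sigma .$$
In addition, $W-E^d$ must have degree below $2d$, and $W$ and $r_i$ must have no constant or linear terms in $x$. This is the program in the supplement of [6]. In their notation, $M_i=W_i$, $2\,\partial V/\partial q^2=W_E$ and $\tilde G+\Xi=\mathcal D$.

**The averaging program.** Call $\Phi:H\to\mathbb R$ *polynomial* if it is a finite sum of bounded multilinear forms evaluated on the diagonal. Fix $C_\Phi$ and an integer $k$ with
$$|\Phi(u+v)-\Phi(u)|^2\le C_\Phi(1+|u|^2+|v|^2)^k|v|^2 ,$$
and put
$$\Phi_m(x)=\Phi(u_a)+|\kappa|^{-1/2}C_\Phi(1+|x|^2)^k+|\kappa|^{1/2}q^2 .$$
Let $B_{m,d}$ be the infimum of those $B$ for which some admissible triple of order $d$ satisfies
$$W_E\in\Sigma,\qquad B-\Phi_m-\mathcal D\in\Sigma .$$

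Both programs are finite semidefinite programs.

### 2.3 Results

**Theorem 1 (sharp bounds on averages).** Let $\Phi:H\to\mathbb R$ be continuous and bounded on bounded sets, and let
$$\Phi^*=\sup_{\text{solutions }u}\ \limsup_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt .$$

(a) For every sufficiently large $\rho$,
$$\Phi^*=\inf_W\ \sup_{K_\rho}\,(\Phi+\mathcal LW),$$
where $W$ ranges over modal polynomials with $W_E\ge0$ on $K_\rho$.

(b) If $\Phi$ is polynomial, then $B_{m,d}\ge\Phi^*$ and $\lim_{m\to\infty}\lim_{d\to\infty}B_{m,d}=\Phi^*$.

Polynomial observables include the energy, the flow rate through a pipe, the power of a body force, and the production $-b(u,U,u)$.

**Theorem 2 (completeness of the stability test).** Fix $\varepsilon>0$. The following are equivalent.

1. The flow is linearly stable, and every solution tends to $0$ in $H$.
2. For every sufficiently large $m$, $\mathrm{Stab}(m,d,\varepsilon)$ is feasible for all sufficiently large $d$.
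3. $\mathrm{Stab}(m,d,\varepsilon)$ is feasible for some $m$ and $d$.

Plane Couette flow is linearly stable at every Reynolds number [11]. So in any periodic box, in 2D or 3D, the test of [6] certifies it at exactly those Reynolds numbers at which it is globally attracting.

## 3. Soundness

**Lemma 3.** Let $u$ be a solution, $s\in\mathcal T$ and $t>s$. Suppose $|u|\le\rho$ on $[s,t]$ and $W_E\ge0$ on $K_\rho$. Then for every real $\gamma$,
$$e^{\gamma t}W(u(t))\le e^{\gamma s}W(u(s))+\int_s^te^{\gamma\tau}(\gamma W+\mathcal LW)(u(\tau))\,d\tau .$$

*Proof.* Put $y(\tau)=Y(u(\tau))$ and $\widehat W(\tau,y)=e^{\gamma\tau}W(y)$. The function $E(u(\tau))-\int_0^\tau\Gamma(u)$ is nonincreasing on $\mathcal T$. Hence $y|_{\mathcal T}$ is continuous outside a countable set.

Take a partition $s=t_0<\dots<t_k=t$ with $t_j\in\mathcal T$ for $j<k$. Let $\xi_j$ be the mean of $\nabla\widehat W$ on the segment from $(t_j,y(t_j))$ to $(t_{j+1},y(t_{j+1}))$. Its $E$-component is nonnegative, because $Y(K_\rho)$ is convex. By (1), the increment of $\widehat W$ is therefore at most
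$$\int_{t_j}^{t_{j+1}}\xi_j\cdot(1,G(u)).$$

Sum over $j$ and let the mesh tend to zero. The step functions $\xi$ converge boundedly and almost everywhere to $\nabla\widehat W(\tau,y(\tau))$. Since $G(u)$ is integrable, dominated convergence gives the claim. ∎

Let $\mathcal H(u)=\frac12|u+w|^2$. This is a modal polynomial with $\mathcal H_E=1$. By (A3), for some $\gamma,R_0>0$,
$$\mathcal L\mathcal H\le C-c|u|^2\le\gamma(R_0-\mathcal H).\tag{3}$$
Apply Lemma 3 to $\mathcal H-R_0$. It shows that every solution is bounded and eventually stays in a fixed ball $|u|\le\rho_0$. For $\rho\ge\rho_0$, Lemma 3 with $\gamma=0$ then gives "$\le$" in Theorem 1(a).

Next write $u=u_a+v\in\mathcal V$, with $v\perp H_m$ and $q=|v|$. Then
$$\Gamma(u)\le\Gamma(u_a)+\kappa q^2,\qquad |F_i(u)-F_i(u_a)|\le q\sqrt{g_i}+C_iq^2 .$$
Conditions (2) give $|W_i|\le s_i$ and $|W_i|\,q\sqrt{g_i}\le r_i$. So every admissible triple with $W_E\ge0$ satisfies
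$$\mathcal LW(u)\le\mathcal D(x).$$
Also $\Phi(u)\le\Phi_m(x)$, by Young's inequality. Lemma 3 now gives $B_{m,d}\ge\Phi^*$.

**Proof of 3 ⇒ 1 in Theorem 2.** We have $W\ge\varepsilon E$ and $\mathcal LW\le-\varepsilon E$. On any ball, $W\le CE$. Since solutions are bounded, Lemma 3 with $\gamma=\varepsilon/C$ shows that each decays exponentially.

Now replace $u$ by $\delta u$ in the two inequalities, divide by $\delta^2$, and let $\delta\to0$. The quadratic part of $W$ is at least $\varepsilon E$, and its derivative along $\dot u=Lu$ is at most $-\varepsilon E$. It is a bounded quadratic form, so $e^{tL}$ decays exponentially. ∎

## 4. The Picard construction

The following proposition completes the proof of Theorem 1(a).

**Proposition 4.** Let $\Phi$ be as in Theorem 1, let $B>\Phi^*$, and let $\rho>0$. There are a modal polynomial $W$ and $c>0$ such that
$$W_E\ge c,\qquad\Phi+\mathcal LW\le B-c\qquad\text{on }K_\rho .$$

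*Proof.* Choose $\Phi^*<B_1<B_2<B$, and let $M=1+|B_1|+|B_2|+\sup_{K_\rho}|\Phi|$.

A *trial path* of length $T\ge0$ is a pair of step functions $v:[0,T]\to K_\rho$ and $D:[0,T]\to[0,\infty)$, with $D$ nondecreasing. The function $D$ allows for the energy loss in (1).

Let $\iota=(0,\dots,0,1)\in\mathbb R^{n+1}$. For an initial point $y\in\mathbb R^{n+1}$, define the Picard image and the score by
$$\mathcal P(t)=y+\int_0^tG(v)-D(t)\iota,$$
$$J_n(y;v,D)=\int_0^T\Big(\Phi(v)-B_2-n|\mathcal P-Y(v)|^2\Big)\,dt .$$
The score is a quadratic polynomial in $y$. The restriction of a trial path to a subinterval starting at $s$ is again a trial path. With initial point $y+\int_0^sG(v)$, it has the same residual $\mathcal P-Y(v)$.

**Step 1. For some $n$, every trial path of length $n$ has $J_n\le0$ for every $y$.**

Suppose not. For each $n$, take a path of length $n$ with positive score, and put
$$j(t)=\int_0^t\big(\Phi(v)-B_1-n|\mathcal P-Y(v)|^2\big).$$
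Then $j(0)=0$, $j(n)>(B_2-B_1)n$ and $j'\le M$. A minimizer $s$ of $j$ on $[0,n]$ therefore satisfies $n-s\ge(B_2-B_1)n/M$.

Restrict to $[s,n]$ and shift time. This gives paths $v_n$ of lengths $T_n\to\infty$, with Picard images $\mathcal P_n$, such that
$$n\int_0^t|\mathcal P_n-Y(v_n)|^2\le\int_0^t(\Phi(v_n)-B_1)\le Mt\qquad(0\le t\le T_n).\tag{4}$$
Along a subsequence, $|\mathcal P_n-Y(v_n)|\to0$ almost everywhere. Write $\mathcal P_n=(\alpha_{n,1},\dots,\alpha_{n,n},\beta_n)$.

*The modes converge.* For fixed $i$, the $\alpha_{n,i}$ are uniformly Lipschitz, since $F_i$ is bounded on $K_\rho$. By (4) they are also locally uniformly bounded. Along a diagonal subsequence, $\alpha_{n,i}\to\alpha_i$ locally uniformly, and so $\langle v_n,e_i\rangle\to\alpha_i$ almost everywhere.

It follows that $\sum\alpha_i^2\le\rho^2$ almost everywhere. By continuity of the partial sums, this holds everywhere. Hence $u=\sum\alpha_ie_i$ is bounded and weakly continuous.

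*The convergence is strong.* Since $D$ is nondecreasing,
$$\beta_n(t)\le\beta_n(s)+\int_s^t\big(c_0|v_n|^2-\|v_n\|^2\big)\qquad(s<t).\tag{5}$$
If the residual tends to zero at $s$ and at $t$, then $\beta_n(s)$ and $\beta_n(t)$ are bounded. By (5), so is $\int_s^t\|v_n\|^2$.

Since $|P_k^\perp v_n|^2\le\|v_n\|^2/\mu_{k+1}$ and each mode converges, $v_n\to u$ in $L^2(s,t;H)$. Along a further subsequence, $v_n(t)\to u(t)$ in $H$ and $\beta_n(t)\to E(u(t))$ for all $t$ in a full-measure set $\mathcal T'$.

*The limit is a solution.* Dominated convergence gives $\alpha_i(t)=\alpha_i(0)+\int_0^tF_i(u)$. For $s<t$ in $\mathcal T'$, Fatou's lemma in (5) gives $u\in L^2(s,t;\mathcal V)$ and the energy inequality. Weak lower semicontinuity of $E$ extends the inequality to all $t\ge s$. So $u(s+\cdot)$ is a solution for each $s\in\mathcal T'$.

By (4) and dominated convergence, $\int_0^t(\Phi(u)-B_1)\ge0$ for all $t$. This contradicts $B_1>\Phi^*$ and proves Step 1.

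**Step 2. A bounded value function.** Fix $n$ as in Step 1. In the manner of Willems' available storage [12], let
$$\mathcal Z(y)=\sup J_n(y;v,D),$$
taken over trial paths of all lengths. By Step 1, deleting a final block of length $n$ never lowers the score. So only lengths at most $n$ matter, and $0\le\mathcal Z\le Mn$.

The function $\mathcal Z$ is lower semicontinuous, hence measurable. It is nondecreasing in its last coordinate, because replacing $(y,D)$ by $(y+\delta\iota,D+\delta)$ with $\delta>0$ preserves the score.

Let $u\in K_\rho$ and $\tau>0$. Prefixing trial paths by the constant path $v=u$, $D=0$ gives
$$\mathcal Z(y)\ge\mathcal Z(y+\tau G(u))+\int_0^\tau\big(\Phi(u)-B_2-n|y+tG(u)-Y(u)|^2\big)\,dt .\tag{6}$$

**Step 3. Smoothing.** Let $\mathcal Z^\delta$ be the convolution of $\mathcal Z$ with a smooth probability density supported in $|z|\le\delta$. It is smooth, and $\partial_E\mathcal Z^\delta\ge0$.

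In (6), put $y=Y(u)-z$ and integrate against this density. Divide by $\tau$ and let $\tau\to0$. The result is
$$\Phi(u)+\nabla\mathcal Z^\delta(Y(u))\cdot G(u)\le B_2+n\delta^2\qquad(u\in K_\rho).$$

Polynomials are $C^1$-dense on compact sets. So for $\eta>0$ there is a polynomial $W$ with
$$|\nabla W-\nabla\mathcal Z^\delta-2\eta\iota|\le\eta\quad\text{on }Y(K_\rho).$$
Then $W_E-\partial_E\mathcal Z^\delta\in[\eta,3\eta]$, and in particular $W_E\ge\eta$. Because this difference is positive, the one-sided bound $\Gamma\le c_0\rho^2$ controls its contribution to $\mathcal LW$. The functions $F_1,\dots,F_n$ are bounded on $K_\rho$. Hence
$$\Phi+\mathcal LW\le B_2+n\delta^2+C\eta\quad\text{on }K_\rho,$$
with $C$ independent of $\delta$ and $\eta$. Take both small. ∎

## 5. A Lyapunov functional on a ball

Near the origin we use a finite-rank correction of the energy, as in [8].

**Lemma 5.** If the flow is linearly stable, there is a modal polynomial $Q$, equal to $E$ plus a nonnegative quadratic form in finitely many $a_i$, such that
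$$\mathcal LQ\le-\tfrac12|u|^2+C|u|^3\quad\text{on }\mathcal V.$$

*Proof.* The operator $\Pi=\int_0^\infty e^{tL^*}e^{tL}dt$ is symmetric, nonnegative and compact. It satisfies $2\langle Lp,\Pi p\rangle=-|p|^2$ on the domain of $L$. By compactness, $\delta_k:=\|P_k^\perp\Pi\|_{H\to H}$ decreases to zero.

Put $p=P_nu$, $v=P_n^\perp u$ and $Q=E+c_0\langle\Pi p,p\rangle$. With $z=P_n\Pi p$,
$$\sum_{i\le n}z_i\langle u,\ell_i\rangle=\langle Lp,z\rangle+\langle Sv,z\rangle=-\tfrac12|p|^2-\langle Sp,P_n^\perp\Pi p\rangle+\langle Sv,z\rangle .$$
Therefore
$$\mathcal LQ\le-\|u\|^2+c_0|v|^2+2c_0\big(|\langle Sp,P_n^\perp\Pi p\rangle|+|\langle Sv,z\rangle|\big)+C(n)|u|^3 .$$

We have $|v|^2\le\|u\|^2/\mu_{n+1}$. For $k\le n$, with $C$ independent of $k$ and $n$,
$$|\langle Sp,P_n^\perp\Pi p\rangle|\le C\delta_k\|u\|^2,$$
$$|\langle Sv,z\rangle|\le|\langle v,SP_k\Pi p\rangle|+|\langle Sv,(P_n-P_k)\Pi p\rangle|\le C\Big(\sqrt{\mu_k/\mu_{n+1}}+\delta_k\Big)\|u\|^2 .$$
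Choose $k$ large and then $n$ large, and use $\|u\|\ge|u|$. ∎

**Proposition 6.** Assume statement 1 of Theorem 2, and let $\rho>0$. There is a modal polynomial $W$ with $W(0)=0$ and all $W_i(0)=0$ such that
$$W_E\ge c,\qquad W\ge c|u|^2,\qquad\mathcal LW\le-c|u|^2\qquad\text{on }K_\rho .$$

*Proof.* Take $Q$ from Lemma 5. There are $\alpha,\theta>0$ with $\mathcal LQ\le-\alpha Q$ wherever $Q\le2\theta$. Also, $\mathcal LQ$ is bounded above on $K_\rho$.

All solutions tend to zero, so the maximal average of $Q$ is $0$. Apply Proposition 4 with $\Phi=Q$ and $B=\min(\theta,\alpha/4)$. After adding a constant, we get a modal polynomial $Z$ with
$$Z\ge1,\qquad Z_E\ge0,\qquad\mathcal LZ\le B-Q\qquad\text{on }K_\rho .$$

Let $I$ be a compact interval containing $Q(K_\rho)$ and $[0,2\theta]$. For any $\eta>0$, Weierstrass approximation of the derivative gives a polynomial $\chi$ such that
$$\chi(0)=0,\qquad\chi(2\theta)\ge1,\qquad\chi'\ge\eta\text{ on }I,\qquad\chi'\le2\eta\text{ on }I\setminus(\theta,2\theta).$$

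Put $W=\chi(Q)Z$. Then $W$ and the $W_i$ vanish at $0$. On $K_\rho$ we have $W\ge\eta Q$ and $W_E\ge\eta$. The derivative is
$$\mathcal LW=\chi'(Q)Z\,\mathcal LQ+\chi(Q)\,\mathcal LZ ,$$
and there are three cases.

- If $Q\le\theta$, then $\mathcal LW\le-\eta\alpha Q+2\eta BQ\le-\eta\alpha Q/2$.
- If $\theta\le Q\le2\theta$, then $\mathcal LZ\le0$, so $\mathcal LW\le-\eta\alpha Q$.
- If $Q\ge2\theta$, then $\mathcal LW\le C\eta-\theta$, with $C$ independent of $\eta$.

Choose $\eta$ with $C\eta\le\theta/2$. ∎

## 6. From a ball to global sums of squares

### 6.1 Controlling the tail

In this subsection all constants are independent of $m$. We use the bound
$$g_i\le2|\ell_i|^2+8C_i^2|a|^2.\tag{7}$$

For a modal polynomial $W$ in $n\le m$ modes and $\delta>0$, define its **standard triple** by
$$r_i=\tfrac12(\delta W_i^2g_i+q^2/\delta),\qquad s_i=\tfrac12(1+W_i^2)\qquad(i\le n),$$
with $r_i=s_i=0$ for $i>n$. This is a form of Young's inequality, as used in [8].

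The triple is admissible. Indeed $s_i\pm W_i=\frac12(1\pm W_i)^2$ for $i\le n$. With $\alpha=\sqrt\delta\,W_i$ and $\beta=1/\sqrt\delta$, the last expression in (2) equals
$$\tfrac12q^2(\alpha g_iz_1+\beta z_2)^2+\tfrac12g_i(\beta q^2z_1+\alpha z_2)^2 .$$

As in [5], a shifted energy will control large amplitudes. For the standard triple of $\mathcal H$, the polynomial $\mathcal D$ is quadratic. By (3) and (7), it is at most $C-c|x|^2$ for a small fixed $\delta$ and all large $m$.

Choose a large $R\ge\max(1,|w|^2)$ and divide this triple by $R$. We obtain an admissible triple $(h,r^h,s^h)$ with
$$h=\frac{|a+w|^2+q^2}{2R},\qquad h_0:=h(0)\le\tfrac12 .$$
The $r_i^h$ are quadratic and the $s_i^h$ are constant. For $R$ large enough, $-\mathcal D^h\ge\gamma(h-\frac12)$ with some $\gamma>0$. A nonnegative quadratic polynomial is SOS, so
$$-\mathcal D^h-\gamma(h-\tfrac12)\in\Sigma.\tag{8}$$

From now on let $X=\{h\le2\}$ and $\rho=|w|+2\sqrt R$. The ball $X$ has $0$ in its interior and lies in $\{|x|\le\rho\}$. The radius $\rho$ does not depend on $m$.

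**Lemma 7.** Let $W$ come from Proposition 4, with $\Phi$ polynomial, or from Proposition 6. For a small fixed $\delta$ and all large $m$, its standard triple satisfies, respectively,
$$B-\Phi_m-\mathcal D>0\quad\text{or}\quad-\mathcal D\ge\tfrac c2|x|^2\qquad\text{on }|x|\le\rho .$$

*Proof.* Put $T(a,q)=\sum_{i\le n}W_iF_i(u_a)+W_E\Gamma(u_a)$. Let $f(a)=B-c-\Phi(u_a)$ in the first case and $f(a)=-c|a|^2$ in the second. Then $T(a,0)=\mathcal LW(u_a)\le f(a)$.

On $|x|\le\rho$, both $f$ and $\sum_{i\le n}W_iF_i(u_a)$ are bounded uniformly in $m$, and $W_E\ge c$. So there is $\Lambda$ such that $T(a,q)\le f(a)$ whenever $\Gamma(u_a)\le-\Lambda$.

Otherwise $-\Lambda<\Gamma(u_a)\le c_0\rho^2$. Since $\nabla W$ is Lipschitz in $E$ on $Y(K_\rho)$, we then have $T(a,q)\le T(a,0)+Cq^2$. In both situations, (7) gives
$$\mathcal D\le f(a)+C\delta\sum_{i\le n}W_i^2+\big(C+n/\delta-c|\kappa|\big)q^2 .$$

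In the first case, $\sum W_i^2\le C$ and $\Phi_m-\Phi(u_a)\le C|\kappa|^{-1/2}+|\kappa|^{1/2}q^2$. In the second case, $\sum W_i^2\le C|x|^2$, because $W_i(0)=0$. Choose $\delta$ small, and then use $|\kappa|\to\infty$ as $m\to\infty$. ∎

### 6.2 Removing the restriction to the ball

Now fix $m$. We use one result from real algebraic geometry.

**Positivstellensatz** (Scheiderer [13]; see also [14, Theorem 9.5.3]). *Let a polynomial $p$ be nonnegative on the ball $X=\{2-h\ge0\}$. Suppose it has at most finitely many zeros in $X$, each interior and with positive definite Hessian. Then $p=\sigma_0+(2-h)\sigma_1$ with $\sigma_0,\sigma_1\in\Sigma$.*

The next lemma removes the multiplier by adding high powers, in the spirit of Lasserre and Netzer [15].

**Lemma 8.** Let $\omega(t)$ be $1$ or $(t-h_0)^2$. Suppose that a polynomial $p$ satisfies one of the following:

- $p>0$ on $X$;
- $\omega=(t-h_0)^2$, $p(0)=0$, and $p\ge c|x|^2$ on $X$.

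Let $\zeta_N$ be univariate polynomials that tend to zero uniformly on $[0,\frac34]$ and satisfy $\zeta_N(t)\ge c\,t^N/N$ for $t\ge\frac34$. Then $p+\omega(h)\zeta_N(h)\in\Sigma$ for all large $N$.

*Proof.* In the second case, $\omega(h)\le C|x|^2$ on $X$. So in either case the Positivstellensatz applies to $p-\eta\,\omega(h)$ for small $\eta>0$. It gives
$$p=\eta\,\omega(h)+\sigma_0+(2-h)\sigma_1 .$$

In coordinates centred at the centre of $X$, the polynomial $(1+h)^k$ has a positive definite diagonal Gram matrix in the monomials of degree at most $k$. Hence $C(1+h)^k-\sigma_1\in\Sigma$ for some $C$ and $k$.

Put $\tau(t)=(t/2)^{N-k}$. For large $N$, the polynomials
$$f_1=2-t+\omega\tau,\qquad f_2=\eta+\zeta_N-C(1+t)^k\tau$$
are nonnegative on $[0,\infty)$:

- For $f_1$, only $t\ge2$ needs checking. There $\omega\ge1$ and $\tau\ge t^2/4\ge t-2$.
- On $[0,\frac34]$, $f_2\to\eta$ uniformly. For $t\ge\frac34$, we have $C(1+t)^k\tau\le C6^k2^{-N}t^N\le\zeta_N$.

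A univariate polynomial that is nonnegative on $[0,\infty)$ has the form $\sigma+t\tilde\sigma$ with $\sigma,\tilde\sigma$ SOS. Since $h\in\Sigma$, each of $f_1(h)$, $f_2(h)$, $\omega(h)$ and $\tau(h)$ is SOS. Finally,
$$p+\omega(h)\zeta_N(h)=\sigma_0+\sigma_1f_1(h)+\omega(h)\tau(h)\big(C(1+h)^k-\sigma_1\big)+\omega(h)f_2(h).\qquad∎$$

## 7. Completion of the proofs

For Theorem 1(b), fix $B>\Phi^*$, take $W^0$ from Proposition 4, and let $\omega=1$. For Theorem 2, assume statement 1, take $W^0$ from Proposition 6, and let $\omega=(t-h_0)^2$.

Fix any $m$ large enough for (8) and Lemma 7. Let $(W^0,r^0,s^0)$ be the standard triple from that lemma, with polynomial $\mathcal D^0$. Define
$$\psi_N(t)=\int_{h_0}^t\omega(\xi)\xi^N\,d\xi,\qquad W=W^0+\psi_N(h),$$
$$(r,s)=(r^0,s^0)+\omega(h)h^N(r^h,s^h).$$

The expressions in (2) are linear in $(W_i,r_i,s_i)$, and $\psi_N'(h)=\omega(h)h^N$ is SOS. So the new triple is admissible, and
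$$W_E=W_E^0+\omega(h)h^N/R,\qquad\mathcal D=\mathcal D^0+\omega(h)h^N\mathcal D^h .$$
Lemma 8, with $p=W^0_E$ and $\zeta_N=t^N/R$, gives $W_E\in\Sigma$ for large $N$. By (8),
$$-\mathcal D\in-\mathcal D^0+\gamma\,\omega(h)h^N(h-\tfrac12)+\Sigma.\tag{9}$$

**Proof of Theorem 1(b).** Apply Lemma 8 with $p=B-\Phi_m-\mathcal D^0$ and $\zeta_N=\gamma t^N(t-\frac12)$. By (9), $B-\Phi_m-\mathcal D\in\Sigma$ for large $N$.

The values $B_{m,d}$ are nonincreasing in $d$. Together with Section 3, this gives
$$\Phi^*\le\lim_{d\to\infty}B_{m,d}\le B$$
for all large $m$. Since $B>\Phi^*$ was arbitrary, the result follows. ∎

**Proof of Theorem 2.** The implication 2 ⇒ 3 is trivial, and 3 ⇒ 1 was proved in Section 3. It remains to prove 1 ⇒ 2.

For small $\varepsilon_0>0$, both $W^0-\varepsilon_0E$ and $-\mathcal D^0-\varepsilon_0E$ vanish at $0$ and are at least $c|x|^2$ on $X$. Lemma 8 and (9) give $-\mathcal D-\varepsilon_0E\in\Sigma$ for large $N$.

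Next, $\psi_N=\omega\zeta_N$, where
$$\zeta_N(t)=(t-h_0)\int_0^1\xi^2\big(h_0+\xi(t-h_0)\big)^N\,d\xi .$$
Since $0\le h_0\le\frac12$, we have $|\zeta_N|\le(3/4)^N$ on $[0,\frac34]$, and $\zeta_N(t)\ge t^N/(4(N+3))$ for $t\ge\frac34$. Lemma 8 therefore gives $W-\varepsilon_0E\in\Sigma$ for large $N$.

Put $d=N+3$. The factor $\omega(h)h^N$ has degree $2d-2$, and the degrees of $W^0,r^0,s^0$ do not depend on $N$. So for large $N$ the triple has order $d$, and the top-degree part of $W$ is $E^d/(dR^d)$.

Each of $W^0$, $r_i^0$, $\psi_N(h)$ and $\omega(h)$ is $O(|x|^2)$ at the origin. Hence $W$ and $r_i$ have no constant or linear terms.

Multiply the triple by $dR^d$. It then solves $\mathrm{Stab}(m,d,\,dR^d\varepsilon_0)$. For large $d$ we have $dR^d\varepsilon_0\ge\varepsilon$. Since $E\in\Sigma$, the triple also solves $\mathrm{Stab}(m,d,\varepsilon)$. ∎

## 8. Scope

The proofs use compactness and give no explicit bounds on $m$ or $d$.

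Theorem 1 uses functionals that depend monotonically on the energy. It does not decide whether the purely cylindrical 3D formula of [4] is also optimal.

Viscous dissipation is not continuous on $H$. In 2D its mean equals the mean power input, so it is covered. In 3D the theorem is sharp for the power input, which bounds the mean dissipation from above.
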